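\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath,enumitem,bm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}
\title{Fermat's polygonal number theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many $k$-dimensional $m$-gonal numbers are needed to represent every positive integer. Apart from finitely many pairs $(m,k)$, the answer for $m\geq\binom k2+3$ is the value $m+2k-4$ proposed by Euler and B\'eguelin, and this value fails for $m=\binom k2+2$ in every dimension $k\geq3$. More generally, we give an exact formula which holds for all but $O(k\log k)$ orders $m$ in dimension $k$. We also prove a fifteen theorem for weighted sums of values of any monotone polynomial, with a bound that is linear in the height of the polynomial.
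\end{abstract}
\maketitle

\section{Introduction}
In 1638 Fermat asserted that $m$ polygonal numbers of order $m$ are enough to write any positive integer. After Lagrange and Gauss had settled the cases of squares and triangular numbers, Cauchy \cite{Cauchy} proved the assertion for every $m$, and the integer $2m-1$ shows that fewer summands do not suffice. Guy \cite{Guy} asked what happens if negative arguments are allowed. Banerjee, Batavia, Kane, Kyranbay, Park, Saha, So, and Varyani \cite{BBK} showed that the answer then drops to exactly $m-4$ for $m\geq10$. These theorems rest on the arithmetic of quadratic forms. In this paper we prove their counterparts in all degrees.

Taking partial sums of the $m$-gonal numbers gives the pyramidal numbers, and repeating the process gives the \emph{$k$-dimensional $m$-gonal numbers}
\begin{equation}\label{eqn:def}
\begin{split}
P_{m,k}(x)&:=\binom{x+k-2}{k-1}+(m-2)\binom{x+k-2}{k}\\
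&\phantom{:}=\frac{x(x+1)\cdots(x+k-2)\big((m-2)(x-1)+k\big)}{k!}.
\end{split}
\end{equation}
Here $m\geq3$ and $x\in\N_0:=\N\cup\{0\}$, and $k=2$ is the polygonal case. Let $g_{m,k}$ be the least $\ell$ for which
\[
\sum_{j=1}^{\ell}P_{m,k}(x_j)=n
\]
has a solution $\bm x\in\N_0^\ell$ for every $n\in\N$. If $k$ is even, then $P_{m,k}$ is non-negative on $\Z$, and we define $\ell_{m,k}$ in the same way with $\bm x\in\Z^\ell$.

The problem of finding $g_{m,k}$ is older than Cauchy's proof. In the eighteenth century J.~A.~Euler put forward $m+2k-4$ as a necessary number of summands, and B\'eguelin proposed that this number is also sufficient (see \cite[Chapter I]{History}). For $k=2$ this is Fermat's assertion. It cannot hold without restriction, since $64$ requires eight of the numbers $1,5,15,35,\dots$. Kamke \cite{Kamke} proved that $g_{m,k}$ is finite, and Nechaev \cite{Nechaev} proved that $g_{3,k}\ll k\log k$. In degree three, Dickson \cite{DicksonCubic} and Sugar \cite{Sugar} obtained analogues of Cauchy's theorem for the related family $x+d(x^3-x)/6$, and several individual cubic polynomials have recently been treated with the aid of computers \cite{BDSZ,DSSZ}.

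Our main result shows that the Euler--B\'eguelin value is correct for large $m$ in every dimension, and for large $k$ it locates the last failure exactly. To state it, set
\[
I_{m,k}:=m+2k-3-\ceil{\frac{k(k+1)}{2(m+k-2)}},
\]
which equals $m+2k-4$ precisely when $m\geq\binom k2+2$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ for which the following hold.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item For all but finitely many pairs $(m,k)$ with $k\geq3$ and $m\geq\binom k2+3$ we have
\[
g_{m,k}=m+2k-4.
\]
For every $k\geq3$ and $m=\binom k2+2$ we have $g_{m,k}>m+2k-4$.
\item For all $m,k\geq3$ we have $I_{m,k}\leq g_{m,k}\leq m+Ck\log k$. If $m\geq Ck\log k$ and $\binom{k+1}2$ is at distance at least $\frac32(k+1)$ from every multiple of $m+k-2$, then
\[
g_{m,k}=I_{m,k}.
\]
For each $k\geq3$, the number of $m$ with $g_{m,k}\neq I_{m,k}$ lies between $ck\log k$ and $Ck\log k$.
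\item If $k\geq4$ is even and $m\geq Ck\log k$, then
\[
\ell_{m,k}=m-4.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The exceptional set in part (1) is a single finite set of pairs, so there are no exceptions at all once $k$ is large. All constants in Theorem \ref{thm:main} are effective, but we have not computed them. The theorem does not decide small cases such as Pollock's conjecture $g_{3,3}=5$.
\item With $f=P_{m,k}$ one has $I_{m,k}=f(2)+\floor{f(3)/f(2)}-2$. Part (2) is therefore the analogue of the ideal Waring theorem of Dickson and Pillai for $f(x)=x^k$ (see \cite{DicksonSurvey}), which also carries a condition on $f(3)$ modulo $f(2)$.
\item The upper bound in part (2) cannot be improved to $m+O(k)$. If $m=3$ and $k=\operatorname{lcm}(1,\dots,y)$, then $f(x+1)/f(x)=1+k/x$ is an integer for $1\leq x\leq y$. Hence $f(y+1)-1$ needs $\sum_{x\leq y}k/x\gg k\log\log k$ summands.
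\end{enumerate}
\end{remarks}

In each exact formula above, the number of summands is dictated by a small integer. One may ask whether this persists when summands are repeated, that is, for weighted sums
\begin{equation}\label{eqn:weighted}
\sum_{j=1}^{\ell}a_jf(x_j),\qquad \bm a\in\N^\ell.
\end{equation}
Such a sum is \emph{universal} if it represents every positive integer. For generalized $m$-gonal numbers, Kane and Liu \cite{KaneLiu} extended the diagonal case of the Conway--Schneeberger fifteen theorem \cite{Bhargava} by showing that universality is decided by the integers up to some $\gamma_m\ll m^{7+\varepsilon}$. Kim and Park \cite{KimPark} obtained the true order $\gamma_m\asymp m$, and Park \cite{Park} gave the bound $O(m^3)$ for non-negative arguments. In higher degree there is no finite criterion for general forms \cite{KalaPrakash}, while Prakash \cite{Prakash} has shown that one exists for diagonal forms. We prove a linear bound for monotone polynomials of every degree.

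\begin{theorem}\label{thm:fifteen}
For each $k\geq2$ there is a constant $C_k$ with the following property. Let $\mathcal D$ be $\N_0$ or $\Z$. Let $f$ be an integer-valued polynomial of degree $k$ with $f(0)=0$ which is non-decreasing on $\N_0$ and, if $\mathcal D=\Z$, non-increasing on $-\N_0$. If a sum \eqref{eqn:weighted} with $\bm x\in\mathcal D^\ell$ represents every positive integer up to $C_kf(k)$, then it is universal.
\end{theorem}

Let $\gamma_{m,k}$ be the least bound that decides universality for $f=P_{m,k}$, where either $\mathcal D=\N_0$, or $\mathcal D=\Z$ and $k$ is even.

\begin{corollary}\label{cor:gamma}
For each fixed $k\geq2$ we have $\gamma_{m,k}\asymp_k m$.
\end{corollary}

\begin{remark}
We do not determine the best constant in Corollary \ref{cor:gamma}. For $k=2$ this was asked in \cite{BBK}.
\end{remark}

Section \ref{sec:prelim} collects notation, the estimates that we quote, and two elementary lemmas. In Section \ref{sec:few} we show, uniformly in $m$ and $k$, that every integer has a representation with very few summands other than $1$. In Section \ref{sec:main} we trade the surplus ones for small summands and deduce Theorem \ref{thm:main}. Section \ref{sec:weighted}, which can be read independently, contains the proofs of Theorem \ref{thm:fifteen} and Corollary \ref{cor:gamma}.

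\section{Preliminaries}\label{sec:prelim}
Until the end of Section \ref{sec:main} we assume that $m,k\geq3$, we write $f:=P_{m,k}$ and $d:=m-2$, and all implied constants are absolute. A \emph{value} is a number $f(x)$ with $x\in\N_0$. Since $f(0)=0$, a sum of at most $\ell$ values is a sum of exactly $\ell$ values. The first positive values are
\begin{equation}\label{eqn:values}
1,\qquad q:=m+k-2,\qquad t:=(k+1)q-E,\qquad T:=\frac{(k+2)(3t-E)}6,
\end{equation}
where $E:=\binom{k+1}2$.

We write $e(\alpha):=\exp(2\pi i\alpha)$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. We need three classical estimates. The first is Vinogradov's mean value theorem with an explicit constant \cite[Chapter VI]{Karatsuba}: for integers $n\geq2$, $\tau\geq1$, and $Y\geq 1$,
\begin{equation}\label{eqn:VMVT}
\int_{[0,1]^n}\Big|\sum_{y=1}^Ye(\theta_1y+\dots+\theta_ny^n)\Big|^{2n\tau}d\bm\theta\leq\exp\big((n\tau)^{O(1)}\big)\,Y^{2n\tau-\frac{n(n+1)}2\left(1-(1-1/n)^\tau\right)}.
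\end{equation}
The second is van der Corput's estimate \cite[Theorem 5.9]{Titchmarsh}: if $0<\lambda\leq|\psi''|\leq A\lambda$ on an interval of length $Y\geq1$, then the sum over the integers of this interval satisfies
\begin{equation}\label{eqn:vdC}
\sum_y e(\psi(y))\ll AY\lambda^{1/2}+\lambda^{-1/2}.
\end{equation}
The third is Hua's bound in the form given by Cochrane and Zheng \cite{CZ}: if $\phi\in\Z[y]$ has degree $k$ and is non-constant modulo the prime $p$, then
\begin{equation}\label{eqn:Hua}
\Big|\sum_{y\bmod p^j}e\big(\phi(y)/p^j\big)\Big|\leq5p^{j(1-1/k)}.
\end{equation}

A \emph{greedy step} subtracts from an integer $n\geq q$ the largest value not exceeding it, and leaves an integer $n<q$ unchanged.

\begin{lemma}\label{lem:greedy}
Let $n\in\N$. After $j$ greedy steps the remainder is at most $3^kq\,n^{\exp(-j/k)}$. After $O(k\log k+k\log\log(n+3))$ steps it is less than $q$.
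\end{lemma}
\begin{proof}
By \eqref{eqn:def}, for $x\geq2$ we have
\begin{equation}\label{eqn:ratio}
\frac{f(x+1)}{f(x)}=\frac{x+k-1}{x}\cdot\frac{dx+k}{d(x-1)+k}\leq\frac{x+k-1}{x-1}.
\end{equation}
Suppose that $f(x)\leq n<f(x+1)$ with $x\geq2$, and put $w:=(x+k-1)/k$. By \eqref{eqn:ratio}, the remainder $n'$ after one step is at most $n/w$, and $n/q\leq\binom{x+k-1}k\leq(3w)^k$. With $A:=3^kq$ we obtain $n'/A\leq(n/A)^{1-1/k}$. This also holds for $n<q$, and iterating it gives the first claim.

After $\ceil{k\log\log(n+3)}$ steps the remainder is thus at most
\[
3^{k+1}q<\frac qk\,100^{k-1}\leq\frac qk\binom{101k-2}{k-1}\leq f(100k).
\]
From then on, \eqref{eqn:ratio} shows that each $f(x)$ with $2\leq x<100k$ is subtracted at most $1+k/(x-1)$ times. This accounts for $O(k\log k)$ further steps.
\end{proof}

\begin{lemma}\label{lem:local}
For $M\in\N$, every residue class modulo $M$ contains a sum of $2k+1$ values $f(x)$ with $0\leq x<k!M$.
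\end{lemma}
\begin{proof}
Modulo $M$, the function $f$ has period $k!M$. By the Chinese remainder theorem, it suffices to show that every element of $\Z_p$ is a sum of $2k+1$ elements of $f(\Z_p)$.

Sums of $2k$ values cover all classes modulo $p$. For $p\leq k$ the values $0$ and $1$ are enough. For $p>k$ the polynomial $f$ takes at least $\max(2,p/k)$ values modulo $p$, and the Cauchy--Davenport theorem applies. It remains to prove that $f(\Z_p)$ contains a coset of $p\Z_p$.

Let $\Delta$ be the forward difference operator, so that $\Delta^kf=d$ and $\Delta^{k-1}f(x)=1+d(x+k-2)$. Put $\kappa:=k$ if $p\nmid d$ and $\kappa:=k-1$ if $p\mid d$. Then $\Delta^\kappa f$ takes unit values. Choose $a\geq0$ with $p^a\leq\kappa<p^{a+1}$, and note that $k\leq p^{a+1}$. For $x\in\Z$, Newton's formula gives
\[
f(x+p^{a+1}y)=f(x)+py\sum_{j=1}^kc_j(x)\prod_{l=1}^{j-1}\Big(1-\frac{p^{a+1}y}{l}\Big),\qquad c_j:=(-1)^{j-1}\frac{p^a}{j}\Delta^jf.
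\]
Each $c_j(x)$ lies in $\Z_p$, since $j=p^{a+1}$ can occur only if $j=k$ and $p\mid d$. Hence $f(x+p^{a+1}y)=f(x)+pG(y)$, where $G\in\Z_p[y]$ is congruent modulo $p$ to $c(x)y$, with $c:=\sum_j c_j$.

Apply $\Delta^{\kappa-p^a}$ to $c$. The terms with $j<p^a$ are divisible by $p$, and the term $j=p^a$ becomes a unit. A term with $j>p^a$ vanishes unless $p\mid d$ and $j=p^a+1$. In that case it becomes $\pm p^ad/(p^a+1)$, which is divisible by $p$ because $\kappa\geq2$ excludes $(p,a)=(2,0)$. Thus $\Delta^{\kappa-p^a}c$ takes unit values, and so $c(x)$ is a unit for some $x\in\Z$. For this $x$, Hensel's lemma gives $G(\Z_p)=\Z_p$.
\end{proof}

\section{Representations with few summands other than \texorpdfstring{$1$}{1}}\label{sec:few}
In this section we prove the following proposition.

\begin{proposition}\label{prop:few}
There is an integer $D$ with $2k\leq D\ll k\log k+k\log\log m$ such that every $n\in\N_0$ is the sum of $D$ values and an integer $z$ with $0\leq z<q$.
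\end{proposition}

As in the work of Dickson, Pillai, and Nechaev, we combine a greedy descent with Vinogradov's form of the circle method. Because of the double logarithm in Lemma \ref{lem:greedy}, very crude control of the constants is enough. Call a quantity \emph{tame} if its absolute value is at most $m^{k^{O(1)}}$, and write $A\lesssim B$ if $|A|$ is at most a tame multiple of $B$. A product of $k^{O(1)}$ tame quantities is tame. We say that $X$ is \emph{large} if it exceeds a suitable tame bound. Set
\[
\sigma:=\frac1{300k^4}.
\]
Any given tame quantity is at most $X^{\sigma/100}$ when $X$ is large. We first record a Weyl estimate with this degree of uniformity.

\begin{lemma}\label{lem:Weyl}
Let $X$ be large and let $\psi(x)=\beta x^k+\cdots$ be a real polynomial of degree at most $k$. If $|\sum_{X<x\leq2X}e(\psi(x))|\geq X^{1-\sigma}$, then there is a positive integer $h\leq X^{1/20}$ with $\|h\beta\|\leq X^{11/10-k}$.
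\end{lemma}
\begin{proof}
Put $\eta:=X^{-\sigma}$ and $Y:=\floor{\eta X/4}$. Let $\theta_j(x)$ be the coefficient of $y^j$ in $\psi(x+y)$, and define
\[
S(\bm\theta):=\sum_{y=1}^Ye(\theta_1y+\dots+\theta_{k-1}y^{k-1}+\beta y^k).
\]
A shift by $y\leq Y$ changes the original sum by at most $2Y$, so $\sum_{X<x\leq2X}|S(\bm\theta(x))|\geq\eta XY/2$. Hence the set $\mathcal X$ of integers $x\in(X,2X]$ with $|S(\bm\theta(x))|\geq\eta Y/8$ has at least $\eta X/4$ elements. For $x\in\mathcal X$ we have $|S|\geq\eta Y/16$ throughout the box $|\theta_j-\theta_j(x)|\leq\eta/(200kY^j)$, $1\leq j<k$.

Divide $\R/\Z$ into $Y^{k-1}$ equal arcs, and let $R$ be the number of arcs containing $\theta_{k-1}(x)$ for some $x\in\mathcal X$. Choosing one $x$ for each such arc gives $R$ boxes which cover no point more than twice. Apply \eqref{eqn:VMVT} with $n=k-1$ and $\tau=k^3$, and write $b:=n\tau$. By orthogonality the factors $e(\beta y^k)$ cannot increase the mean value, so
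\[
R\Big(\frac{\eta}{100k}\Big)^{k-1}Y^{-\binom k2}\Big(\frac{\eta Y}{16}\Big)^{2b}\lesssim Y^{2b-\binom k2+1/100}.
\]
Since $(2b+k)\sigma\leq1/100$, we get $R\leq X^{1/40}$. Some arc therefore contains $\theta_{k-1}(x)$ and $\theta_{k-1}(x')$ with $0<x-x'\leq8R/\eta$. As $\theta_{k-1}(x)-\theta_{k-1}(x')=k(x-x')\beta$, the integer $h:=k(x-x')\leq X^{1/20}$ satisfies $\|h\beta\|\leq Y^{1-k}\leq X^{11/10-k}$.
\end{proof}

We remove the small primes from the singular series by the familiar device of passing to a progression. By \eqref{eqn:def}, $f$ has a simple zero $\xi\in\{0,-1\}$. Write $k!f(\xi+x)=\sum_{i=1}^kb_ix^i$ with $b_i\in\Z$ and $b_1\neq0$, and put
\[
W:=(25k^2)!,\qquad L:=W|b_1|,\qquad M:=|b_1|L/k!.
\]
Then $M$ is a tame positive integer and
\begin{equation}\label{eqn:phi}
f(\xi+Ly)=M\phi(y),\qquad\phi\in\pm y+Wy^2\Z[y].
\end{equation}
The polynomial $\phi$ has degree $k$, tame coefficients, and a positive leading coefficient. For large $X$ we thus have $\phi^{(i)}>0$ and $X^{k-i}\lesssim\phi^{(i)}\lesssim X^{k-i}$ on $[X,2X]$ for $0\leq i\leq2$.

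\begin{lemma}\label{lem:Gauss}
If $(a,Q)=1$, then $\mathcal G(Q,a):=Q^{-1}\sum_{y\bmod Q}e(a\phi(y)/Q)$ satisfies $|\mathcal G(Q,a)|\leq Q^{-1/(2k)}$.
\end{lemma}
\begin{proof}
By the Chinese remainder theorem we may assume that $Q=p^j$ with $j\geq1$. If $p\leq25k^2$, then $\phi$ permutes $\Z/p^j\Z$ by \eqref{eqn:phi}, and the sum vanishes. If $p>25k^2$, then $|\mathcal G(p^j,a)|\leq1/5$. For $j=1$ this follows from Weil's bound $(k-1)p^{-1/2}$. For $j\geq2$ it holds because only the $y$ with $p\mid\phi'(y)$ contribute, and these lie in at most $k-1$ classes modulo $p$. Multiplying by the bound \eqref{eqn:Hua} gives $|\mathcal G(p^j,a)|^2\leq p^{-j/k}$.
\end{proof}

Put $F(\alpha):=\sum_{X<y\leq2X}e(\alpha\phi(y))$ and $s:=8k$. Let $\Lambda$ be the length and $\Lambda_0$ the midpoint of the interval $[\phi(X),\phi(2X)]$. Let $\mathfrak M\subset\R/\Z$ be the union of the disjoint arcs $|\alpha-a/Q|\leq X^{1/10-k}$ with $Q\leq X^{1/10}$ and $(a,Q)=1$.

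\begin{lemma}\label{lem:arcs}
Let $X$ be large. Then $|F(\alpha)|\leq X^{1-\sigma}$ for $\alpha\notin\mathfrak M$. If $N\in\Z$ and $|N-s\Lambda_0|\leq\Lambda/4$, then $\int_{\mathfrak M}F(\alpha)^se(-N\alpha)\,d\alpha$ is positive and $\gtrsim X^{s-k}$.
\end{lemma}
\begin{proof}
Suppose that $|F(\alpha)|>X^{1-\sigma}$. Since the leading coefficient of $\phi$ is tame, Lemma \ref{lem:Weyl} gives $\alpha=a/Q+\delta$ with $(a,Q)=1$, $Q\leq X^{1/10}$, and $|\delta|\leq X^{11/10-k}$. If $\alpha\notin\mathfrak M$, then $\lambda:=|\delta|X^{k-2}$ lies between $X^{-19/10}$ and $X^{-9/10}$. Applying \eqref{eqn:vdC} to $\delta\phi$ on each residue class modulo $Q$ gives
\[
F(\alpha)\lesssim QX\lambda^{1/2}+\lambda^{-1/2}\ll X^{19/20},
\]
which is a contradiction.

On $\mathfrak M$, partial summation in each residue class gives
\[
F(a/Q+\delta)-\mathcal G(Q,a)V(\delta)\lesssim X^{1/5},\qquad V(\delta):=\int_X^{2X}e(\delta\phi(y))\,dy.
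\]
The measure of $\mathfrak M$ is at most $2X^{3/10-k}$, and integration by parts gives $V(\delta)\lesssim X^{1-k}/|\delta|$. The integral in the lemma, which is real by symmetry, therefore differs by $\lesssim X^{s-k-1/2}$ from
\[
\sum_{Q\leq X^{1/10}}\ \sum_{\substack{a\bmod Q\\(a,Q)=1}}\mathcal G(Q,a)^se(-Na/Q)\cdot\int_{\R}V(\delta)^se(-N\delta)\,d\delta.
\]
By Lemma \ref{lem:Gauss}, the first factor differs from $1$ by at most $\sum_{Q\geq2}Q^{-3}<1/4$. By Fourier inversion, the second factor is the value at $N$ of the $s$-fold convolution of the function $1/(\phi'\circ\phi^{-1})$ on $[\phi(X),\phi(2X)]$. If $s-1$ of the variables in this convolution lie within $\Lambda/(4s)$ of $\Lambda_0$, then the last one lies in the interval. So the second factor is at least $(\Lambda/(2s))^{s-1}\phi'(2X)^{-s}\gtrsim X^{s-k}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:few}]
Lemma \ref{lem:greedy} covers every $n$ below a tame bound. It thus suffices to write a large $n$ as a sum of $O(k\log k)$ values. By continuity there is a large real number $X$ with $s\Lambda_0=n/M$.

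Put $Z:=X^{k-\sigma/4}$ and $j:=\ceil{k\log(8k/\sigma)}\ll k\log k$. By Lemma \ref{lem:greedy}, every integer in $[1,Z]$ exceeds a sum of $j$ values by an amount between $0$ and $3^kqX^{\sigma/8}$. So there are $\gtrsim X^{k-3\sigma/8}$ distinct sums of $j$ values in $[0,Z]$. Some residue class $\omega$ modulo $M$ then contains a set $\mathcal U$ of such sums with $|\mathcal U|\geq X^{k-\sigma/2}$. By Lemma \ref{lem:local} there is a tame sum $n_1$ of $2k+1$ values with $n_1\equiv n-2\omega\pmod M$.

Set $U(\alpha):=\sum_{w\in\mathcal U}e(\alpha(w-\omega)/M)$. The number of solutions of
\[
n=n_1+w+w'+\sum_{i=1}^sf(\xi+Ly_i),\qquad w,w'\in\mathcal U,\quad X<y_i\leq2X,
\]
equals $\int_0^1F(\alpha)^sU(\alpha)^2e(-\alpha(n-n_1-2\omega)/M)\,d\alpha$. For each pair $w,w'$, the integer $N=(n-n_1-w-w')/M$ lies within $n_1+2Z\leq\Lambda/4$ of $s\Lambda_0$. By Lemma \ref{lem:arcs}, the contribution of $\mathfrak M$ is therefore positive and
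\[
\gtrsim|\mathcal U|^2X^{s-k}\geq|\mathcal U|X^{s-\sigma/2}.
\]
By the same lemma and Parseval's identity, the complement contributes at most $|\mathcal U|X^{s-\sigma}$ in absolute value. Hence a solution exists, and $n$ is a sum of $10k+1+2j$ values.
\end{proof}

\section{The extension of Fermat's theorem to dimension \texorpdfstring{$k$}{k}}\label{sec:main}
In this section we prove Theorem \ref{thm:main}. Fix $D$ as in Proposition \ref{prop:few}. There is an absolute constant $C_0$ such that
\begin{equation}\label{eqn:mlarge}
m-3\geq8D\qquad\text{whenever }m\geq C_0k\log k.
\end{equation}
Write
\[
t=uq+r\quad\text{with }0\leq r<q,\qquad\rho:=q-r.
\]
By \eqref{eqn:values} we have $u=k+1-\ceil{E/q}$. Thus $k/2<u\leq k$ and $I:=I_{m,k}=q+u-2\geq q$. Moreover $\rho\equiv E\pmod q$, so $\min(r,\rho)$ is the distance from $E$ to the nearest multiple of $q$.

\subsection{Lower bounds}
\begin{lemma}\label{lem:lower}
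We have $g_{m,k}\geq I$. If $T\geq2t$, and either $r=0$ or $\rho\leq u$, then $g_{m,k}>I$.
\end{lemma}
\begin{proof}
Only the summands $1$ and $q$ can occur in a representation of $uq-1<t$, so this integer needs $(u-1)+(q-1)=I$ summands. Now consider $t+uq-1=2uq+r-1<2t\leq T$. A representation which uses $t$ has at least $I+1$ terms. A representation by $1$ and $q$ alone has at least $I+u$ terms if $r=0$, and at least $2u+r-1=I+1+u-\rho$ terms if $r\geq1$.
\end{proof}

The identity in \eqref{eqn:ratio} gives $T/t>(k+2)/3$, so the hypothesis $T\geq2t$ holds for all $k\geq4$. It also holds for $(m,k)=(5,3)$, where $t=18$ and $T=40$.

\subsection{The generic case}
A representation supplied by Proposition \ref{prop:few} is too long only if it contains almost $q$ ones. We keep some copies of $t$ in reserve and exchange them to get rid of these ones.

\begin{lemma}\label{lem:exchange}
Suppose that $J\in\N$ satisfies one of the following conditions:
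\begin{enumerate}[label={\rm(\alph*)}]
\item $J(\rho-u-1)\geq D$ and $J(\rho+1)+D\leq q$;
\item $J(r-1)\geq D$ and $Ju+D<\rho$.
\end{enumerate}
Then $g_{m,k}=I$.
\end{lemma}
\begin{proof}
Given $n\in\N$, put $w:=\min(J,\floor{n/t})$ and write
\[
n=wt+\Sigma+z,\qquad0\leq z<q,
\]
where $\Sigma$ is a sum of $v\leq D$ values. If $w=J$, we use Proposition \ref{prop:few} for this. If $w<J$, then $n-wt<t$ and we take $\Sigma=vq$. In the latter case either $v\leq u-1$, or $v=u$ and $z\leq r-1$, so that $v+z\leq I$. We may assume that
\begin{equation}\label{eqn:toolong}
w+v+z>I,
\end{equation}
since otherwise $n$ is already a sum of $I$ values.

Suppose that (a) holds. Then \eqref{eqn:toolong} gives $z>q-J-D\geq w\rho$, so we may apply the identity $t+\rho=(u+1)q$ to each of the $w$ copies of $t$. The new representation has $v+z-w(\rho-u-1)$ terms. This is at most $v+z\leq I$ if $w<J$, and at most $z<I$ if $w=J$.

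Suppose that (b) holds, and put $j:=q-z\geq1$. We claim that $j\leq wr$. If $w=J$, then \eqref{eqn:toolong} gives $j\leq J+D\leq Jr$. If $w<J$, then $v=u$ would give $w+v+z<\rho+u+r-2=I$. So $v\leq u-1$, and \eqref{eqn:toolong} gives $j\leq w$. This proves the claim. With $i:=\ceil{j/r}\leq w$ we now have
\[
n=(w-i)t+\Sigma+(iu+1)q+(ir-j),\qquad0\leq ir-j<r.
\]
This representation has at most $wu+v+r\leq Ju+D+r<q\leq I$ terms. Lemma \ref{lem:lower} supplies the matching lower bound.
\end{proof}

\begin{proposition}\label{prop:generic}
If $m\geq C_0k\log k$ and $\min(r,\rho)\geq\frac32(k+1)$, then $g_{m,k}=I$.
\end{proposition}
\begin{proof}
If $r\geq5D$, take $J:=\ceil{3D/\rho}\leq D$. Then $\rho-u-1\geq\rho/3$ and $J(\rho+1)+D\leq5D+\rho\leq q$, so condition (a) holds. If $r<5D$, then $\rho>3D$ by \eqref{eqn:mlarge}. Take $J:=\ceil{D/k}$. Then $J(r-1)\geq D$ and $Ju+D\leq2D+k<\rho$, so condition (b) holds.
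\end{proof}

\subsection{Small choices of \texorpdfstring{$r$}{r}}
For $m\geq\binom k2+2$ we have
\begin{equation}\label{eqn:Eulerrange}
u=k,\qquad\rho=E,\qquad r=m-2-\binom k2.
\end{equation}
Reaching the exact threshold therefore means treating every $r\geq1$. For the smallest $r$, exchanging copies of $t$ is too expensive, and we use the value $T$ as well.

\begin{proposition}\label{prop:smallr}
If $k$ exceeds an absolute constant and $m=\binom k2+2+r$ with $1\leq r<\frac32(k+1)$, then $g_{m,k}=I$.
\end{proposition}
\begin{proof}
We have $D\ll k\log k$, $q=E+r\sim k^2/2$, and $I=q+k-2$. If $r\geq\sqrt k$, then $J:=\ceil{D/(r-1)}$ satisfies $Jk+D\ll k^{3/2}\log k$, and Lemma \ref{lem:exchange} (b) applies. Assume from now on that $r<\sqrt k$. We need two observations.

First, suppose that $j\geq1$ and that $n+j$ is a sum of $\ell$ values, at least $j$ of which equal $t$. Replace $\ceil{j/r}$ copies of $t$ by $k$ copies of $q$ and $r$ ones each, and then delete $j$ ones. This writes $n$ with at most $\ell+j(k-1)+r-1$ terms. So $n$ is a sum of $I$ values provided that
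\begin{equation}\label{eqn:overshoot}
\ell+j(k-1)\leq E+k-1.
\end{equation}

Second, since $t\sim kE$, formula \eqref{eqn:values} gives
\begin{equation}\label{eqn:Tt}
T/t=k/2+5/6+o(1).
\end{equation}
Hence $T=w_0t+v_0q+z_0$ with $w_0=\ceil{k/2}$, $0\leq v_0\leq k$, and $0\leq z_0<q$. Modulo $q$ we have $t\equiv r$ and $E\equiv-r$, so $6T\equiv4(k+2)r$ and
\[
6z_0\equiv(4k+8-6w_0)r\pmod q.
\]
The right-hand side is $(k+5)r$ or $(k+8)r$, which is $o(q)$. So $6z_0$ exceeds it by one of $0,q,\dots,5q$, and therefore
\begin{equation}\label{eqn:z0}
k/6\leq z_0\leq0.9q.
\end{equation}

Put $J:=\ceil{12D/k}\ll\log k$. In each of three ranges we start from a representation of $n$ with $z<q$ ones, we assume that it has more than $I$ terms, and we set $j:=q-z$.

\emph{The range $n<T$.} Write $n=wt+vq+z$ with $vq+z<t$, so that $w\leq w_0$ and $v\leq k$. Our assumption says that $j\leq w+v-k+1$. If $v=k$, then $z<r$ and $j>E$, which is impossible. Hence $v\leq k-1$ and $j\leq w$. Now $n+j=wt+(v+1)q$ has $\ell=w+v+1$ terms. If $w\leq k/2$, then
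\[
\ell+j(k-1)\leq wk+k\leq k^2/2+k\leq E+k-1.
\]
Otherwise $k$ is odd and $w=(k+1)/2$. Then \eqref{eqn:Tt} gives $vq<t/2$, so $v\leq(k-1)/2$ and $j=1$. In both cases \eqref{eqn:overshoot} holds.

\emph{The range $T\leq n<JT$.} Write $n=yT+wt+vq+z$ with $1\leq y<J$, $w\leq w_0$, and $v\leq k$. Our assumption gives $j\leq y+w+1\leq k/2+O(\log k)$. The integer
\[
n+j-z_0=(y-1)T+(w+w_0)t+(v+v_0+1)q
\]
is a sum of $O(k)$ values. If $j\leq z_0$, adding $z_0-j$ ones represents $n$ with at most $0.9q+O(k)<I$ terms. Otherwise \eqref{eqn:z0} gives $1\leq j-z_0\leq0.4k\leq w_0$. Since $0.4k^2+O(k)<E$, condition \eqref{eqn:overshoot} holds with $j-z_0$ in place of $j$.

\emph{The range $n\geq JT$.} By Proposition \ref{prop:few} we have $n=JT+\Sigma+z$, where $\Sigma$ is a sum of $D$ values. Our assumption gives $j\leq J+D\leq Jk/6\leq Jz_0$. With $i:=\ceil{j/z_0}\leq J$ we have
\[
n=(J-i)T+\Sigma+iw_0t+(iv_0+1)q+(iz_0-j),
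\]
and this representation has at most $0.9q+O(k\log k)<I$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
All but finitely many pairs with $m\geq\binom k2+3$ satisfy $m\geq C_0k\log k$. By \eqref{eqn:Eulerrange} we have $\rho=E\geq\frac32(k+1)$, so Proposition \ref{prop:generic} covers these pairs when $r\geq\frac32(k+1)$. Proposition \ref{prop:smallr} covers all but finitely many of the others. For $m=\binom k2+2$ we have $r=0$, and Lemma \ref{lem:lower} gives $g_{m,k}>I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
The lower bound is Lemma \ref{lem:lower}, and the criterion for equality is Proposition \ref{prop:generic}. The upper bound follows from part (1) unless $m\ll k^2$. In that case Proposition \ref{prop:few} gives $g_{m,k}\leq q+D\leq m+O(k\log k)$.

If $g_{m,k}\neq I$, then either $m<C_0k\log k$, or $|E-hq|<\frac32(k+1)$ for some integer $h$, which necessarily satisfies $1\leq h\leq k$. Each $h$ allows at most $3(k+1)/h+1$ choices of $q$. So there are $O(k\log k)$ such $m$.

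Conversely, let $k\geq6$ and $1\leq h\leq\sqrt k$. There are $\gg k/h$ integers $q$ with $1\leq E-hq\leq k/2$. Each of them satisfies $q\geq k+1$, $\floor{E/q}=h$, and $\rho=E-hq\leq u$. By Lemma \ref{lem:lower}, they give $\gg k\log k$ distinct orders $m$ with $g_{m,k}>I$. For $k<6$ there is at least one such order by part (1).
\end{proof}

\subsection{Generalized figurate numbers}
\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $k$ be even and $m\geq C_0k\log k$. By \eqref{eqn:def}, $f$ vanishes at $2-k,\dots,0$, takes the value $q':=m-3$ at $1-k$, and increases as $x$ decreases further. So $q'$ is the least element of $f(\Z)$ greater than $1$. As in Guy's argument \cite{Guy}, the integer $m-4$ then needs $m-4$ summands.

For the upper bound, put $J:=\ceil{(D+1)/k}$. By \eqref{eqn:mlarge} we have $q'\geq8D\geq2J(k+1)$. Since $q=q'+k+1\leq2q'$, Proposition \ref{prop:few} shows that every element of $\N_0$ is a sum of $D+1$ elements of $f(\Z)$ and fewer than $q'$ ones. Given $n$, put $w:=\min(J,\floor{n/q'})$. We may then write
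\[
n=wq'+\Sigma+z,\qquad0\leq z<q',
\]
where $\Sigma$ is a sum of $v\leq wk$ elements of $f(\Z)$; if $w<J$, we take $v=0$. If $w+v+z<q'$, we are done. Otherwise $z\geq q'-w(k+1)\geq w(k+1)$, and we may merge each of the $w$ copies of $q'$ with $k+1$ ones to form a copy of $q$. This leaves $v+z-wk\leq z\leq m-4$ terms.
\end{proof}

\section{Weighted sums}\label{sec:weighted}
In this section $k\geq2$ is fixed, and implied constants may depend on $k$. Cauchy's proof, as well as the arguments of \cite{BBK} and \cite{KimPark}, prescribes the linear and the quadratic part of a sum separately. We prescribe all $k$ power sums, which leads to a weighted Hilbert--Kamke system that does not involve $f$. This system can have congruence obstructions. We do not need to classify them, because a representation of a small integer will show that the congruences in question are solvable.

For $\bm b\in\N^s$ define
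\[
\nu(\bm y):=\Big(\sum_{j=1}^sb_jy_j^i\Big)_{1\leq i\leq k},\qquad\bm\tau:=\frac{(1,2,\dots,s)}{s+1},
\]
and let $|\cdot|$ denote the maximum norm. By Vandermonde's determinant, the Jacobian of $\nu$ has rank $k$ at any point with at least $k$ distinct coordinates. We call such points \emph{regular}.

\begin{lemma}\label{lem:HK}
There is an integer $s=s(k)$ such that for every $\bm b\in\N^s$ there is a multiple $Q_0\in\N$ of $k!$ with the following property. If $B>0$ and $X\geq X_0(k,\bm b,B)$, then every $\bm\mu\in\nu(\Z^s)+Q_0\Z^k$ with $|\bm\mu-\nu(X\bm\tau)|\leq B$ lies in $\nu(\N^s)$.
\end{lemma}
\begin{proof}
In this proof the implied constants may also depend on $\bm b$. Let $R(\bm\mu)$ count the integer solutions of $\nu(\bm y)=\bm\mu$ with $1\leq y_j\leq X$. We first recall the standard asymptotic formula for $R(\bm\mu)$. Put $K:=\binom{k+1}2$, $\theta:=1/(2k+4)$, and $G(\bm\alpha):=\sum_{y\leq X}e(\alpha_1y+\dots+\alpha_ky^k)$. The major arcs are the boxes $|\alpha_i-h_i/Q|\leq X^{\theta-i}$ with $Q\leq X^\theta$ and $(Q,h_1,\dots,h_k)=1$.

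By Weyl's inequality in the form of \cite[Theorem 5.1]{Baker}, there is an $\eta=\eta(k)>0$ such that, for sufficiently large $X$, the inequality $|G(\bm\alpha)|\geq X^{1-\eta}$ implies $\|Q\alpha_i\|\leq X^{\theta/2-i}$ for all $i$ and some $1\leq Q\leq X^{\theta/2}$. So $|G(b_j\bm\alpha)|\leq X^{1-\eta}$ on the minor arcs, and these contribute $o(X^{s-K})$ if $s\eta>K$.

On the major arcs, each $G(b_j\bm\alpha)$ equals a normalized complete sum times an oscillatory integral, with error $O(X^{2\theta})$. The major arcs have measure $O(X^{(2k+1)\theta-K})$, so these errors also contribute $o(X^{s-K})$. The normalized complete sums are $O(Q^{-1/(2k)})$, and $\int_0^1e(\sum_i\beta_iy^i)\,dy\ll(1+|\bm\beta|)^{-1/k}$ \cite[Theorems 7.1 and 7.3]{Vaughan}. For $s\geq2k(k+3)$, the $Q$th term of the singular series is thus $O(Q^{-3})$, and the singular integral converges absolutely. Uniformly in $\bm\mu$, we obtain
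\begin{equation}\label{eqn:HK}
R(\bm\mu)=X^{s-K}\Big(\chi_\infty\big(\mu_1X^{-1},\dots,\mu_kX^{-k}\big)\prod_p\chi_p(\bm\mu)+o(1)\Big).
\end{equation}
Here $\chi_\infty$ is the density of the image under $\nu$ of Lebesgue measure on $[0,1]^s$, and $\chi_p$ is the density of the image of Haar measure on $\Z_p^s$. These densities are continuous, since their Fourier expansions converge absolutely. Moreover $\chi_p\geq1-p^{-2}$ for $p>p_0(k,\bm b)$.

By the implicit function theorem, each density is positive at the image of a regular interior point. The argument of $\chi_\infty$ in \eqref{eqn:HK} is $\nu(\bm\tau)+O(B/X)$, and $\bm\tau$ is regular. So this factor is bounded away from zero.

We claim that every element of $\nu(\Z_p^s)$ is the image of a regular point. By Brauer's theorem \cite{Brauer}, together with the bound of Davenport and Lewis \cite{DL} for a single additive form, there is an $s_0=s_0(k)$, independent of $p$, such that any $k$ forms over $\mathbb Q_p$ of degrees $1,\dots,k$ in $s_0$ variables have a common non-trivial zero. Take $s\geq k^2s_0$. If $\bm y\in\Z_p^s$ is not regular, then there are $k$ disjoint blocks of $s_0$ indices on all of which $y_j$ has the same value $y^*$. On the $l$th block choose $(w_j)$ with $\max_j|w_j|_p=p^{-l}$ and $\sum_jb_jw_j^i=0$ for $1\leq i\leq k$. By the binomial theorem, replacing $y_j$ by $y^*+w_j$ on these blocks does not change $\nu(\bm y)$. The new point is regular, which proves the claim.

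Thus $\chi_p$ is positive on the compact set $\nu(\Z_p^s)$. By continuity it is bounded away from zero on $\nu(\Z_p^s)+p^{n_p}\Z_p^k$ for some $n_p$. With $Q_0:=k!\prod_{p\leq p_0}p^{n_p}$, formula \eqref{eqn:HK} gives $R(\bm\mu)>0$ for the stated $\bm\mu$ and $X$.
\end{proof}

Now let $f(x)=\sum_{i=1}^kc_ix^i$ and $\mathcal D$ be as in Theorem \ref{thm:fifteen}, and put $H:=f(k)\geq1$. For $x\in\mathcal D$ with $|x|\geq k$, there are $k+1$ integers between $0$ and $x$ with mutual distances at least $|x|/(2k)$, and $0\leq f\leq f(x)$ at these points. Lagrange interpolation gives $|c_i||x|^i\ll f(x)$. Since also $H\ll|\bm c|$, we obtain
\begin{equation}\label{eqn:growth}
|\bm c|\ll H,\qquad f(x)\gg H|x|\quad\text{for }x\in\mathcal D,\ |x|\geq k.
\end{equation}

\begin{proposition}\label{prop:prefix}
For each $\bm b\in\N^s$ there is a constant $C(\bm b)$, independent of $f$, such that a sum \eqref{eqn:weighted} with $(a_1,\dots,a_s)=\bm b$ is universal if it represents every positive integer up to $C(\bm b)H$.
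\end{proposition}
\begin{proof}
The constants below depend only on $k$ and $\bm b$. Note that $\sum_{j\leq s}b_jf(y_j)=\bm c\cdot\nu(\bm y)$. By \eqref{eqn:growth} we may choose $A_1$ with $Q_0\sum_i|c_i|\leq A_1H$. Again by \eqref{eqn:growth}, there is a constant $B_0$ such that $|\nu(x_1,\dots,x_s)|\leq B_0$ for every representation $\bm x$ of an integer $n\leq2A_1H$. Take $X_0$ from Lemma \ref{lem:HK} with $B=B_0+Q_0$, choose $A_2$ with $|\bm c\cdot\nu(X_0\bm\tau)|\leq A_2H$, and set $C(\bm b):=2A_1+A_2$.

Let $N>C(\bm b)H$ be an integer. Since $\bm c\cdot\nu(X\bm\tau)\to\infty$ as $X\to\infty$, there is a real $X\geq X_0$ with $\bm c\cdot\nu(X\bm\tau)=N-A_1H$. Choose $\bm\lambda\in Q_0\Z^k$ with $|\bm\lambda-\nu(X\bm\tau)|\leq Q_0$. As $k!\,\bm c\in\Z^k$, the number $n:=N-\bm c\cdot\bm\lambda$ is an integer, and it lies in $[0,2A_1H]$. By hypothesis it has a representation $\bm x$. Lemma \ref{lem:HK} provides $\bm y\in\N^s$ with $\nu(\bm y)=\nu(x_1,\dots,x_s)+\bm\lambda$, and then
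\[
\sum_{j\leq s}a_jf(y_j)+\sum_{j>s}a_jf(x_j)=n+\bm c\cdot\bm\lambda=N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fifteen}]
We bound the first $s$ weights by escalation, as in \cite{Bhargava,KaneLiu,KimPark}. Put $B_1:=1$. Given $B_j$, let $B_{j+1}\geq B_j$ be minimal such that each of the finitely many non-universal sums \eqref{eqn:weighted} with $j$ weights, all at most $B_j$, misses a positive integer not exceeding $B_{j+1}$.

We claim that $B_s$ is bounded by a constant $B^*$ depending only on $k$. By \eqref{eqn:growth} there is an $H_0=H_0(k)$ such that $H\geq H_0$ implies $f(x)>(2k)^s$ for all $x\in\mathcal D$ with $|x|\geq k$. A sum with $j<s$ variables then represents at most $(2k-1)^j$ integers up to $(2k)^s$, and so $B_{j+1}\leq(2k)^j$. Only finitely many $f$ have $H<H_0$, because $f$ is determined by the integers $f(1),\dots,f(k)\in[0,H]$. This proves the claim.

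Let $C_k$ be the maximum of $B^*$ and of the constants $C(\bm b)$ with $|\bm b|\leq B^*$. Suppose that a non-universal sum with $a_1\leq\dots\leq a_\ell$ represents every positive integer up to $C_kH$. Then $a_1=1$. If $j<s$ and $a_j\leq B_j$, the first $j$ variables miss a positive integer not exceeding $B_{j+1}$. A representation of this integer must use a later variable, so $\ell>j$ and $a_{j+1}\leq B_{j+1}$. By induction $\ell\geq s$ and $a_s\leq B^*$, which contradicts Proposition \ref{prop:prefix}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gamma}]
By \eqref{eqn:def}, $P_{m,k}$ satisfies the hypotheses of Theorem \ref{thm:fifteen}, and $P_{m,k}(k)\leq4^km$. This gives the upper bound. For $m\geq6$, the sum with $m-5$ weights equal to $1$ represents $1,\dots,m-5$ but not $m-4$, so $\gamma_{m,k}\geq m-4$.
\end{proof}

\end{document}
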